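\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ycal}{\mathcal{Y}}
\DeclareMathOperator{\pl}{pl}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{oque}[thm]{Open Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\title{A Whitney type theorem without local connectivity:\\
locally planar embeddings and maximum edge-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every $r$, we characterise the connected graphs that embed in a surface so that all cycles of length at most $r$ are separating, and those that embed so that all these cycles are contractible. The first characterisation removes the local connectivity assumption from Carmesin's extension of Whitney's duality theorem. The second gives a polynomial time algorithm that finds an embedding of maximum edge-width.
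\end{abstract}

\section{Introduction}

Every graph embeds in some surface. Can one efficiently find an embedding that is as close to a plane embedding as possible? The three classical measures of closeness are the genus, the face-width and the edge-width. Thomassen proved that minimising the genus is NP-hard \cite{T89}, and Mohar proved that maximising the face-width is NP-hard \cite{M01}. We show that the edge-width can be maximised in polynomial time.

Our starting point is a theorem of Carmesin \cite{C}. An embedding of a graph $G$ in a surface is \emph{$r$-locally planar} if every cycle of length at most $r$ is a sum of face boundaries over $\Fbb_2$; equivalently, if every such cycle separates the surface. Let $S_r$ be the vector space over $\Fbb_2$ spanned by these cycles. The \emph{$r$-local matroid} of $G$ is the binary matroid with circuit space $S_r$. Carmesin showed that, for graphs that are $r$-locally $2$-connected,\footnote{This means that no vertex $v$ separates the ball of radius $r/2$ around $v$.} an $r$-locally planar embedding exists precisely when this matroid is co-graphic \cite[Theorem 1.1]{C}. The case $r=\infty$ is Whitney's planarity criterion \cite{W}.

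This theorem has two limitations. The first is the connectivity assumption. It can be omitted if one passes to pseudo-surfaces \cite[Corollary 1.2]{C}, but for genuine surfaces it cannot.

\begin{eg}\label{eg:K5}
Subdivide one edge of $K_5$ and let $r=3$. The $3$-local matroid is the cycle matroid of the planar graph $K_5-e$ together with two coloops, so it is co-graphic. Deleting the vertices of any triangle leaves a connected graph. So in a $3$-locally planar embedding in a surface every triangle would bound a face. This is impossible, as some edge lies in three triangles.
\end{eg}

Our first result covers all connected graphs. We write $\delta(v)$ for the set of edges of $G$ at the vertex $v$.

\begin{thm}\label{main1}
For every connected graph $G$ and every $r\le\infty$ the following are equivalent.
\begin{enumerate}[\rm (1)]
\item $G$ has an $r$-locally planar embedding in a surface.
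\item The $r$-local matroid of $G$ is the bond matroid of a graph in which every set $\delta(v)$ forms a connected subgraph.
\item There is a linear map $Z\mapsto h_Z$ from $S_r$ to $\Fbb_2^{E(G)}$ such that for all $Y,Z\in S_r$ and all vertices $v$:
\begin{enumerate}
\item[\rm (S1)] if $Z$ has no edge at $v$, then $h_Z$ is constant on $\delta(v)$;
\item[\rm (S2)] $\sum_{e\in\delta(v)}\big(Y(e)h_Z(e)+Z(e)h_Y(e)+Y(e)Z(e)\big)=0$.
\end{enumerate}
\end{enumerate}
\end{thm}

Condition (3) amounts to a system of polynomially many linear equations. For $r$-locally $2$-connected graphs the connectedness in (2) is automatic, so Theorem~\ref{main1} includes Carmesin's theorem; see Remark~\ref{rem:implies}.

The second limitation is that a separating cycle may have handles on both sides. In most of Topological Graph Theory, local planarity has the stronger meaning that short cycles are contractible. The \emph{edge-width} of an embedding is the least length of a non-contractible cycle, or $\infty$ if there is none. In Theorem~\ref{thm:flat} we characterise the graphs with an embedding of edge-width greater than $r$. One first deletes certain planar pieces that can always be put back. Then there are two conditions. One is an instance of 2-SAT on the bridges of a cycle, and the other is checked at single vertices. This has the following consequence.

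\begin{thm}\label{main2}
There is a polynomial time algorithm that, given a connected graph, finds an embedding of maximum edge-width among its embeddings in all surfaces. The same holds for orientable surfaces.
\end{thm}

Both theorems hold with arbitrary positive edge lengths, and Theorem~\ref{main1} has an orientable version as well. The proofs use only one property of short cycles: they are generated by a family that is \emph{convex} in the sense of Section~\ref{sec:convex}. Some such property is needed. We show that it is NP-complete to decide whether two given cycles can both be made separating, and whether a given family of cycles can be made contractible.

\vspace{.15cm}

{\bf Edge-width.}
Large edge-width is a standard assumption under which theorems on planar graphs extend to surfaces; see \cite{MT}. Thomassen \cite{T90} showed how to compute the edge-width of a \emph{given} embedding in polynomial time. He also gave a polynomial time algorithm that finds an LEW embedding of a $3$-connected graph if there is one; here every face has to be shorter than every non-contractible cycle. Such an embedding is unique. In Theorem~\ref{main2} there is no assumption on faces or on higher connectivity, and optimal embeddings are far from unique. To our knowledge, the complexity of this problem was not known.

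\vspace{.15cm}

{\bf Abstract duals and linear equations.}
The construction of a surface from a dual graph in which all sets $\delta(v)$ are connected and Eulerian is due to Edmonds \cite{E}; see also Abrams and Slilaty \cite{AS}. It gives the implication from (2) to (1) in Theorem~\ref{main1}. Turner \cite{Tu} recently proved that one can decide in polynomial time whether a graphic matroid has a realisation in which prescribed sets are connected. Together with Theorem~\ref{main1}, this gives a second way to test (1); we do not use it. Condition (3) is in the spirit of the linear systems of Geelen and Gerards for graphic matroids \cite{GG} and of Schaefer for partial planarity \cite{S}. Our treatment of edge-width builds on Tutte's theory of bridges \cite{Tutte}.

\section{Convex families of cycles}\label{sec:convex}

In this section we replace the short cycles by a small family of cycles that cannot cross once they are separating.

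Throughout, $G$ is a finite connected graph without loops; parallel edges are allowed. Edges have positive lengths, which are rational in algorithmic statements.\footnote{So a loop can be subdivided without changing its length.} We identify edge sets with vectors over $\Fbb_2$, and often cycles with their edge sets. Surfaces are closed and connected.

Given an embedding of $G$, an edge set $Z$ \emph{bounds} if the faces can be coloured with $\Fbb_2$ so that $Z$ consists of the edges whose two sides have different colours. This colouring is unique up to swapping the colours. The bounding sets form a subspace of the cycle space. A cycle bounds if and only if it separates the surface, and it is contractible if and only if it is the boundary of a disc.

Faces need not be discs. Replacing the faces by discs, one for each boundary walk, preserves orientability, separating cycles and contractible cycles. So algorithms may record embeddings as rotation systems with signatures \cite{MT}.

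\begin{dfn}
A set $\Ccal$ of cycles of $G$ is a \emph{convex family} if, for any two distinct vertices $u$ and $v$, the members of $\Ccal$ containing both have a $u$--$v$ path in common.
\end{dfn}

Two distinct members of a convex family are disjoint or intersect in a path, which may be a single vertex. Whenever we pass to a subgraph of $G$, we keep the members included in it. They form a convex family again.

Number the edges of $G$. To break ties, add $\varepsilon 2^{-i}$ to the length of the $i$-th edge, for an infinitesimal $\varepsilon>0$. Then any two vertices $u,v$ are joined by a unique shortest path $P(u,v)$. A cycle is \emph{geodesic} if it includes $P(u,v)$ for any two of its vertices. Let $\Ccal_r$ be the set of geodesic cycles whose original length is at most $r$. The next lemma is standard; compare \cite{HM,H,T90}.

\begin{lem}\label{lem:geodesic}
The family $\Ccal_r$ is convex, has at most $|V(G)||E(G)|$ members and can be computed in polynomial time. It spans $S_r$. If its members are contractible in an embedding, then so are all cycles of length at most $r$.
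\end{lem}

\begin{proof}
Convexity is immediate. Let $C$ be geodesic and $v\in C$. The paths $P(v,x)$ with $x\in C$ form a spanning tree of $C$. So $C$ is a fundamental cycle of the shortest path tree rooted at $v$. This gives the bound and the algorithm.

If a cycle $C$ is not geodesic, then some path $Q=P(x,y)$ has no edge in $C$ and meets $C$ precisely in its two ends. After breaking ties, the two other cycles in $C\cup Q$ are shorter than $C$. Their sum is $C$, and $C$ is contractible if they both are. The remaining claims follow by induction.
\end{proof}

From now until Section~\ref{sec:hard}, we fix a convex family $\Ccal$ in $G$, and we call its elements \emph{members}.

For a subgraph $K$ of $G$, a \emph{$K$-bridge} is either an edge outside $K$ with both ends in $K$, or a component of $G-V(K)$ together with its edges to $K$. Its vertices in $K$ are its \emph{attachments}, and its other vertices are \emph{inner}. For a cycle $C$, a $C$-bridge $B$ is \emph{planar} if $C\cup B$ is planar.

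For distinct members $C$ and $D$, all edges of $D$ outside $C$ lie in one $C$-bridge, which we denote by $B_C(D)$. A \emph{common bridge} of $C$ and $D$ is a $(C\cup D)$-bridge whose attachments all lie in $C\cap D$. It is both a $C$-bridge and a $D$-bridge.

\begin{lem}\label{lem:bridges}
Let $C$ and $D$ be distinct members.
\begin{enumerate}[\rm (a)]
\item Every $C$-bridge other than $B_C(D)$ is a common bridge or is included in $B_D(C)$.
\item A common bridge is planar for $C$ if and only if it is planar for $D$.
\item A member with an edge in a common bridge $B$ is included in $(C\cap D)\cup B$.
\end{enumerate}
\end{lem}

\begin{proof}
A $C$-bridge other than $B_C(D)$ has no edge and no inner vertex in $D$, so it is a $(C\cup D)$-bridge. If it has an attachment outside $D$, this is an inner vertex of $B_D(C)$, and (a) follows. For a common bridge $B$, the graphs $C\cup B$ and $D\cup B$ are homeomorphic, which gives (b). A member as in (c) is included in $C\cup B$ and in $D\cup B$.
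\end{proof}

Suppose that distinct members $C$ and $D$ are separating in some embedding. The \emph{far side} of $C$, with respect to $D$, is the side that does not contain $B_C(D)$.

\begin{lem}\label{lem:far}
No face lies on the far sides of both $C$ and $D$.
\end{lem}

\begin{proof}
Colour a face with $1$ if it lies on both far sides, and with $0$ otherwise. Let $Z$ be the set of edges at which the colour changes. Clearly $Z\subseteq C\cup D$. An edge of $D\setminus C$ lies in $B_C(D)$, so both its sides have colour $0$. The same holds for $C\setminus D$. Thus $Z$ is an element of the cycle space included in $C\cap D$, and so it is empty. Hence the colouring is constant. Some face is not on the far side of $C$, so the constant is $0$.
\end{proof}

An embedding is \emph{flat} if all members are contractible. In a flat embedding, let $\Delta(C)$ be the closed disc bounded by the member $C$. It is unique unless the surface is the sphere. On the sphere we fix a face and take the disc not containing it.

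\begin{cor}\label{cor:laminar}
In a flat embedding, any two discs $\Delta(C)$ and $\Delta(D)$ have disjoint interiors or one includes the other.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:far}, the only other possibility is that the two discs cover the surface. On the sphere this is excluded by their choice. On any other surface it would imply $C\subseteq\Delta(D)$. Then $\Delta(C)\subseteq\Delta(D)$ by uniqueness, and $\Delta(D)$ would be the whole surface.
\end{proof}

\section{Constructing embeddings from shadings}\label{sec:shading}

The aim of this section is Lemma~\ref{lem:shading_embedding}, which turns a solution of the equations in Theorem~\ref{main1} into an embedding. On the way we construct dual graphs.

Let $S$ be the span of $\Ccal$ over $\Fbb_2$, and fix a direction for each edge of $G$. An \emph{$S$-dual} of $G$ is a graph $H$, possibly with loops and isolated vertices, that has edge set $E(G)$ and cut space $S$, and in which every set $\delta(v)$ forms a connected subgraph $H_v$. It is \emph{oriented} if its edges are directed so that the following holds for every $v$: after reversing those edges of $H_v$ whose head in $G$ is $v$, each vertex of $H_v$ has equal in-degree and out-degree.

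\begin{lem}[essentially Edmonds \cite{E}]\label{lem:edmonds}
If $G$ has an $S$-dual $H$, then $G$ has an embedding in which all elements of $S$ bound. If $H$ is oriented, the surface can be chosen orientable.
\end{lem}

\begin{proof}
The set $\delta(v)$ meets every element of $S$, that is, every cut of $H$, evenly. So the connected graph $H_v$ has an Euler tour. Take a polygon for $v$ and map its boundary to $H$ along this tour. Each edge $e=vw$ of $G$ is the image of one side of the polygon for $v$ and one side of the polygon for $w$. Glue these sides along their maps to $e$. This yields a surface. Draw $v$ in the centre of its polygon, and $e$ across the glued side.

Each face of this embedding contains exactly one point arising from corners of polygons. Label the face by the image of this point in $V(H)$. The labels on the two sides of an edge are its ends in $H$. So every cut of $H$ bounds.

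If $H$ is oriented, use directed Euler tours. Then the two tours through an edge traverse it in opposite directions, so the surface is orientable.
\end{proof}

A \emph{shading} is a linear map $Z\mapsto h_Z$ from $S$ to $\Fbb_2^{E(G)}$ that satisfies (S1) and (S2) for all $Y,Z\in S$ and all vertices. It is \emph{oriented} if in addition:
\begin{enumerate}
\item[(S3)] when a member $C$ is traversed, $h_C$ takes one value on the forward edges and the other value on the backward edges.
\end{enumerate}

If $Z\in S$ is a cycle, then by (S1) the function $h_Z$ is constant on each $Z$-bridge. For distinct members $C,D$ let $s(C,D)$ be the value of $h_C$ on $B_C(D)$. A point $p\in\Fbb_2^{\Ccal}$ is \emph{consistent} if
\[
p_C=s(C,D)\quad\text{or}\quad p_D=s(D,C)\qquad\text{for all distinct }C,D\in\Ccal.
\]
To every edge $e$ we assign the two points
\[
a(e)=\big(h_C(e)\big)_{C\in\Ccal}\qquad\text{and}\qquad b(e)=\big(h_C(e)+C(e)\big)_{C\in\Ccal}.
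\]
Let $E_1$ be the set of edges that lie in some member. The shading is \emph{nested} if $a(e)$ and $b(e)$ are consistent for all $e\in E_1$.

\begin{lem}\label{lem:embedding_shading}
If $G$ has an embedding in which all members are separating, then it has a nested shading. If the surface is orientable, this shading can be chosen oriented.
\end{lem}

\begin{proof}
Fix a face. For $Z\in S$ let $\varphi_Z$ be the colouring for $Z$ that vanishes at this face. It depends linearly on $Z$. Choose one side of each edge $e$, and let $h_Z(e)$ be the colour on that side. The colour on the other side is $h_Z(e)+Z(e)$.

Condition (S1) is clear. The summand for $e$ in (S2) is the change of the product $\varphi_Y\varphi_Z$ across $e$, and these changes sum to zero around a vertex. Each of $a(e)$ and $b(e)$ lists the colours of one face, so it is consistent by Lemma~\ref{lem:far}. In an oriented surface choose the left side of every edge; this gives (S3).
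\end{proof}

\begin{lem}\label{lem:dual}
If $G$ has a nested shading, then it has an $S$-dual. If the shading is oriented, then so is the dual.
\end{lem}

\begin{proof}
If $\Ccal$ is empty, take a single vertex with loops. Otherwise let $X$ be the set of consistent points.

\begin{sublem}\label{sub:affine}
Let $R$ be $\Fbb_2$ or $\Zbb$, and read coordinates as $0,1\in R$. Then every function from $X$ to $R$ is the restriction of an affine function of the coordinates.
\end{sublem}

\begin{proof}
Every function on $X$ is a polynomial in the coordinates. On $X$ we have $p_C^2=p_C$, and $(p_C-s(C,D))(p_D-s(D,C))=0$ for $C\ne D$. These identities lower the degree of every monomial of degree at least two.
\end{proof}

So $X$ is affinely independent over $\Fbb_2$, and each point $p$ of its affine hull is the sum of a unique odd subset of $X$. Choose an element $\rho(p)$ of that subset. If $p$ lies in the affine hull of some $X'\subseteq X$, then $\rho(p)\in X'$.

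An affine function over $\Fbb_2$ has the form $\varphi(p)=c+\sum_{C\in\Ycal}p_C$ with $\Ycal\subseteq\Ccal$. Writing $Z=\sum_{C\in\Ycal}C$, linearity of the shading gives
\begin{equation}\label{eq:values}
\varphi(a(e))=c+h_Z(e)\qquad\text{and}\qquad \varphi(b(e))=c+h_Z(e)+Z(e).
\end{equation}

For a vertex $v$, let $X_v=\{a(e),b(e):e\in\delta(v)\cap E_1\}$. If $X_v$ is empty, then $a$ is constant on $\delta(v)$ by (S1). Suppose that $X_v$ is nonempty, and let $\varphi$ be an affine function vanishing on it. By \eqref{eq:values} the corresponding set $Z$ has no edge at $v$. By (S1), $\varphi$ therefore vanishes at $a(f)$ for every $f\in\delta(v)$. So these points $a(f)$ lie in the affine hull of $X_v$. As $G$ is connected, it follows that $a(f)$ lies in the affine hull of $X$ for every edge $f$.

Define $H$ on the vertex set $X$ as follows. An edge $e\in E_1$ goes from $a(e)$ to $b(e)$. Any other edge $f$ is a loop at $\rho(a(f))$. By \eqref{eq:values}, the cut of $H$ defined by $\varphi$ is $Z$. So the cut space of $H$ is $S$, by Sublemma~\ref{sub:affine}.

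If $X_v$ is empty, then $H_v$ has a single vertex. Otherwise its vertex set is $X_v$, by the choice of $\rho$. Let $\varphi\colon X\to\Fbb_2$ be the indicator function of a component of $H_v$. Its cut $Z$ avoids $\delta(v)$. So $\varphi$ is constant on $X_v$ by (S1) and \eqref{eq:values}. Hence $H_v$ is connected, and $H$ is an $S$-dual.

Finally assume (S3). For $\varphi\colon X\to\Zbb$ let $d\varphi(e)$ be the value of $\varphi$ at the head of $e$ in $H$ minus its value at the tail. If $\varphi(p)=p_C$, then by (S3) $d\varphi$ is a unit circulation around $C$ in the directed graph $G$. By Sublemma~\ref{sub:affine}, $d\varphi$ is a circulation in $G$ for every $\varphi$. For the indicator function of $x\in X$, flow conservation at $v$ is the required equality of degrees at the vertex $x$ of $H_v$.
\end{proof}

A \emph{split} of $G$ is a pair of edge-disjoint subgraphs $G_1,G_2$ with union $G$, each with at least one edge, such that either they share exactly one vertex, or they share exactly two vertices $u,v$ and neither of them is a $u$--$v$ path.

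\begin{lem}\label{lem:nested}
If $G$ has no split, then every shading is nested.
\end{lem}

\begin{proof}
Fix distinct members $C,D$ and an edge $e\in E_1$. Put $\alpha=h_C+s(C,D)$ and $\beta=h_D+s(D,C)$. So $\alpha$ vanishes on $B_C(D)$ and $\beta$ vanishes on $B_D(C)$. We check the consistency condition for the pair $C,D$ at $a(e)$ and $b(e)$.

If $e\in B_C(D)$, both points have $C$-coordinate $s(C,D)$. The case $e\in B_D(C)$ is symmetric. By Lemma~\ref{lem:bridges} we may thus assume that $e$ lies in $P=C\cap D$ or in a common bridge. As there is no split, $P$ is then a path with distinct ends $u$ and $v$. Let $P_C$ and $P_D$ be the other $u$--$v$ paths in $C$ and $D$. Let $e_0,c,d$ be the edges of $P,P_C,P_D$ at $u$.

Condition (S2) for $C$ and $D$ at $u$ reads
\[
\beta(e_0)+\beta(c)+\alpha(e_0)+\alpha(d)+1=0.
\]
Since $\beta(c)=\alpha(d)=0$, we get $(\alpha+\beta)(e_0)=1$. By (S1) for $C+D$, the function $\alpha+\beta$ is equal to $1$ on $P$ and on every common bridge attached at an inner vertex of $P$. For such an edge, $a(e)$ and $b(e)$ differ in both or in neither of the coordinates $C$ and $D$. So both points satisfy the condition.

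It remains to consider the case that $e$ lies in a common bridge $B$ with no attachments other than $u$ and $v$. We have to show that $\alpha(e)=0$ or $\beta(e)=0$. As there is no split, $B$ is a $u$--$v$ path. By Lemma~\ref{lem:bridges}(c), the member containing $e$ is $P\cup B$. So all cycles formed by two of the paths $P,P_C,P_D,B$ lie in $S$.

Two of $P,P_C,P_D$ meet the same component of $G-u-v$, since otherwise there would be a split with $P\cup B$ on one side and $P_C\cup P_D$ on the other. Take a shortest path in $G-u-v$ between two of these three paths. It avoids the third, and it avoids $B$. Let $Z$ be the cycle formed by the two paths it joins, and let $Y$ be the cycle formed by the third path and $B$. All edges of $Z$ lie in one $Y$-bridge, so $h_Y$ is constant on $Z$. By (S2), $h_Z$ takes the same value on the two edges of $Y$ at $u$.

If $Z=C$, this gives $\alpha(e)=\alpha(d)=0$. If $Z=D$, it gives $\beta(e)=\beta(c)=0$. If $Z=C+D$, it gives $(\alpha+\beta)(e)=(\alpha+\beta)(e_0)=1$. In each case we are done.
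\end{proof}

\begin{lem}\label{lem:shading_embedding}
If $G$ has a shading, then it has an embedding in which all members are separating. If the shading is oriented, the surface can be chosen orientable.
\end{lem}

\begin{proof}
We use induction on the number of edges. By Lemmas~\ref{lem:nested}, \ref{lem:dual} and~\ref{lem:edmonds} we may assume that there is a split $G_1,G_2$. Shadings and oriented shadings restrict to subgraphs, so the lemma provides embeddings of all connected proper subgraphs.

Suppose that $G_1$ and $G_2$ share a single vertex $v$. Embed both. In each surface, remove the interior of a disc that meets the graph only in the point $v$ of its boundary. Glue the two boundaries, matching the copies of $v$. Every member lies in some $G_i$, and its colouring extends by a constant to the other surface.

So assume that there is no split of that type, and that $G_1$ and $G_2$ share $u$ and $v$. Then both are connected. Choose $u$--$v$ paths $P\subseteq G_1$ and $Q\subseteq G_2$ as follows. Call a member \emph{crossing} if it has edges in both $G_1$ and $G_2$; then it consists of one $u$--$v$ path from each. If no member is crossing, the choice is arbitrary. Otherwise, by convexity and symmetry, we can choose $P$ to be included in all crossing members. We then choose $Q$ so that $P\cup Q$ is a member.

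Embed the proper subgraphs $G_1\cup Q$ and $G_2\cup P$ in surfaces $\Sigma_1$ and $\Sigma_2$ by induction. Slit $\Sigma_1$ open along $Q$ and $\Sigma_2$ along $P$, deleting these paths. Glue the two slits, matching the copies of $u$ and of $v$. This is an embedding of $G$.

The colouring of $\Sigma_i$ for a member included in $G_i$ has the same colour on both sides of the slit, so it extends by a constant. For a crossing member $P\cup Q'$, take the colouring of $\Sigma_1$ for $P\cup Q$ and that of $\Sigma_2$ for $P\cup Q'$. Each has different colours on the two sides of its slit. After swapping the colours in $\Sigma_2$ if necessary, they combine to a colouring for $P\cup Q'$.

In both cases the new surface is a connected sum, so orientability is preserved.
\end{proof}

\section{Constructing embeddings from frames}\label{sec:frames}

We now turn to contractible cycles. In this section we introduce the two conditions of our characterisation, and show in Lemma~\ref{lem:sufficient} that they are sufficient.

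Two bridges of a cycle $C$ \emph{overlap} if they have three common attachments, or if some four distinct vertices, in their cyclic order on $C$, are alternately attachments of the one and of the other. We use the following classical fact \cite{MT,Tutte}.

\begin{fact}\label{fact}
A set of $C$-bridges can be drawn in a disc bounded by $C$ if and only if they are all planar and no two of them overlap.
\end{fact}

Let $\Fcal$ be a set of cycles in a graph $K$. The \emph{link} of $\Fcal$ at a vertex $v$ is the multigraph whose nodes are the edges of $K$ at $v$. For each cycle of $\Fcal$ through $v$ it has an edge, called the \emph{corner} of that cycle, which joins the two edges of the cycle at $v$. We call $\Fcal$ \emph{facial} in $K$ if every link is a disjoint union of paths or is a single cycle through all its nodes. We call $\Fcal$ \emph{coherent} if its cycles can be directed so that no two traverse an edge in the same direction. The next lemma is well known; compare the sparse families of Bruhn and Diestel \cite{BD}.

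\begin{lem}\label{lem:facial}
A set $\Fcal$ of cycles is facial in a connected graph $K$ if and only if $K$ has an embedding in which every cycle of $\Fcal$ bounds a face that is a disc. The surface can be chosen orientable if and only if $\Fcal$ is also coherent.
\end{lem}

\begin{proof}
In such an embedding, each link is a spanning subgraph of the cycle given by the rotation at its vertex. If the surface is oriented, direct each cycle so that its disc is on the left.

Conversely, extend each link to a rotation, so that every corner occupies its own angle. An edge lies in at most two cycles of $\Fcal$, and if there are two, they occupy different angles at each of its ends. So we can choose the signature of the edge so that each of these cycles runs along one of its sides. Then every cycle of $\Fcal$ is a facial walk. If $\Fcal$ is coherent, direct each corner from the entering to the leaving edge. Each link then consists of directed paths or is a directed cycle. Choose rotations following these directions, and make all signatures positive.
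\end{proof}

For a member $C$, let $\pl(C)$ be the union of $C$ and all its planar bridges.

\begin{lem}\label{lem:monotone}
If $C$ and $D$ are members with $C\subseteq\pl(D)$, then $\pl(C)\subseteq\pl(D)$.
\end{lem}

\begin{proof}
Assume $C\ne D$, and let $A$ be a non-planar $D$-bridge. By assumption $A\ne B_D(C)$. By Lemma~\ref{lem:bridges}, either $A$ is a non-planar $C$-bridge or $A\subseteq B_C(D)$. In the second case $B_C(D)$ is non-planar, since $D\cup A\subseteq C\cup B_C(D)$. In both cases no edge of $A$ lies in $\pl(C)$.
\end{proof}

\begin{dfn}
A \emph{plate} is a subgraph that is maximal under inclusion among those of the form $\pl(C)$ with $C\in\Ccal$. Its \emph{rims} are the members $C$ for which it equals $\pl(C)$. A \emph{frame} consists of one rim of each plate. The \emph{core} of a frame is the subgraph formed by the edges that lie in a cycle of the frame or in no plate.
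\end{dfn}

Let $\Fcal$ be a frame. By Lemma~\ref{lem:monotone},
\begin{equation}\label{eq:nonplanar}
B_C(D)\text{ is non-planar for all distinct }C,D\in\Fcal.
\end{equation}
We call the planar bridges of the cycles in $\Fcal$ \emph{light}. By \eqref{eq:nonplanar} a light bridge contains no edge of $\bigcup\Fcal$, so it is a bridge of $\bigcup\Fcal$. Hence distinct light bridges share only attachments. The core is obtained from $G$ by deleting the edges and inner vertices of all light bridges, and it is connected.

\begin{lem}\label{lem:independent}
If one frame is facial in its core, then every frame is. The same holds for being facial and coherent.
\end{lem}

\begin{proof}
It suffices to replace one cycle $C$ of a frame by another rim $C'$ of the same plate. Both $B_C(C')$ and $B_{C'}(C)$ lie in this plate. So by Lemma~\ref{lem:bridges}(a), all non-planar bridges of $C$ or $C'$ are common bridges. By \eqref{eq:nonplanar} and Lemma~\ref{lem:bridges}(c), the other cycles of the frame lie in the union of these bridges and $C\cap C'$. So do all edges that lie in no plate.

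If $C$ and $C'$ are disjoint, there are no common bridges, and the two cores are just $C$ and $C'$. Otherwise, replacing $C\setminus C'$ by $C'\setminus C$ defines a homeomorphism between the two cores that maps one frame to the other. Now apply Lemma~\ref{lem:facial}.
\end{proof}

The second condition says that the bridges of a rim can be distributed between its disc and the rest of the surface.

\begin{dfn}
Let $C$ be a member and $B$ a $C$-bridge. Write $\Ccal(C,B)$ for the set of members $D\ne C$ with $B_C(D)=B$.
\begin{itemize}
\item $B$ \emph{covers} an edge of $C$ if this edge lies in a cycle of $\Ccal(C,B)$.
\item $B$ \emph{covers} a vertex $v$ of $C$ if the two edges of $C$ at $v$ lie in the same component of the link of $\Ccal(C,B)$ at $v$.
\item Two distinct $C$-bridges \emph{clash} if they cover a common edge, or if one covers an attachment of the other.
\end{itemize}
We call $C$ \emph{tidy} if its bridges can be labelled \emph{inside} and \emph{outside} so that all inside bridges are planar, no two inside bridges overlap, and no two outside bridges clash.
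\end{dfn}

\begin{eg}
In $K_5$ with $\Ccal=\Ccal_3$, each triangle is a plate and is tidy. The only frame consists of all ten triangles, and it is not facial.

Now take the $5\times5$ toroidal grid, and add both diagonals of one square as edges of length five. Let $\Ccal=\Ccal_4$. The squares form the only frame, and it is facial in its core, which is the grid. But the chosen square is not tidy: its non-planar bridge covers its four vertices, and the diagonals overlap. This graph is $4$-locally planar, as one can add a handle within the square. By Theorem~\ref{thm:flat} below it has no embedding of edge-width greater than four.
\end{eg}

\begin{lem}\label{lem:sufficient}
Let $\Fcal$ be a frame that consists of tidy cycles and is facial in its core. Then $G$ has a flat embedding. If $\Fcal$ is coherent, the surface can be chosen orientable.
\end{lem}

\begin{proof}
Fix a labelling for each cycle of $\Fcal$. For each light bridge $B$, choose a cycle of $\Fcal$ of which it is a planar bridge, and call this cycle the \emph{owner} of $B$. We call $B$ \emph{exposed} if its owner labels it outside.

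Let $B$ be exposed with owner $C$. Draw $C\cup B$ in the plane so that $C$ bounds the outer face. Let $\Fcal_B$ consist of the cycles in $\Ccal(C,B)$ whose bounded discs are maximal among these cycles. By Corollary~\ref{cor:laminar}, their discs have disjoint interiors. Obtain $B^-$ from $B$ by deleting everything in these interiors. Then $\Fcal_B\cup\{C\}$ is facial and coherent in $C\cup B^-$.

Let $G'$ be the union of the core and all graphs $B^-$ with $B$ exposed; it is connected. Let $\Fcal'$ be the union of $\Fcal$ and all the sets $\Fcal_B$.

\begin{sublem}\label{sub:cover}
Let $B$ be exposed with owner $C$.
\begin{enumerate}[\rm (a)]
\item If $B$ covers an edge $e$ of $C$, then all cycles of $\Fcal'$ through $e$ lie in $\Fcal_B\cup\{C\}$.
\item If $B$ covers a vertex $v$ of $C$, then all edges of $G'$ at $v$ lie in $C\cup B^-$.
\end{enumerate}
\end{sublem}

\begin{proof}
For every other cycle $D\in\Fcal$, the bridge $B_C(D)$ is non-planar by \eqref{eq:nonplanar}. So it differs from $B$, is labelled outside, and does not clash with $B$.

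In (a) it follows that no such $D$ contains $e$. So if a cycle of some $\Fcal_{A}$ contains $e$, then the exposed bridge $A$ is owned by $C$ and covers $e$. As outside bridges do not clash, $A=B$.

In (b), the bridge $B$ covers both edges of $C$ at $v$. A cycle $D$ as above contains neither of them, and $B_C(D)$ does not attach at $v$. So $C$ is the only cycle of $\Fcal$ through $v$. Every $C$-bridge other than $B$ that attaches at $v$ is labelled inside. So it is light, is owned by $C$, and is not exposed. Hence it has no edge in $G'$.
\end{proof}

\begin{sublem}
The set $\Fcal'$ is facial in $G'$. It is coherent if $\Fcal$ is.
\end{sublem}

\begin{proof}
An edge of $B^-$ lies only in cycles of $\Fcal_B$. Together with Sublemma~\ref{sub:cover}(a), this shows that the cycles of $\Fcal'$ through any given edge all lie in $\Fcal$, or all lie in one set $\Fcal_B\cup\{C\}$. So the links of $\Fcal'$ have maximum degree at most two. It also follows that coherent directions for $\Fcal$ extend to $\Fcal'$, as they extend from $C$ to each $\Fcal_B\cup\{C\}$.

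Let $O$ be a cycle in the link of $\Fcal'$ at a vertex $v$. It remains to show that $O$ passes through all edges of $G'$ at $v$. If $v$ is an inner vertex of an exposed bridge $B$, this holds since $\Fcal_B$ is facial in $C\cup B^-$. So let $v$ lie in the core.

{\bf Case 1:} $O$ uses the corner of a cycle in some $\Fcal_B$. Let $C$ be the owner of $B$; then $v\in C$. The plane drawing of $C\cup B^-$ arranges its edges at $v$ in a path $L$, from one edge of $C$ to the other. The corners of $\Fcal_B$ at $v$ are edges of $L$, and the inner nodes of $L$ are incident with no other corners. So $O$ includes all of $L$, and $B$ covers $v$. We are done by Sublemma~\ref{sub:cover}(b).

{\bf Case 2:} $O$ uses only corners of $\Fcal$. Then $O$ is the whole link of $\Fcal$ in the core. It suffices to show that no exposed bridge $B$ attaches at $v$. Suppose that one does, and let $C$ be its owner. Deleting the corner of $C$ from $O$ leaves a path between the two edges of $C$ at $v$. Consecutive corners on this path belong to cycles that share an edge outside $C$. So all these cycles $D$ have the same bridge $B_C(D)$. This bridge covers $v$, and so it clashes with $B$. But it is labelled outside by \eqref{eq:nonplanar}, a contradiction.
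\end{proof}

By Lemma~\ref{lem:facial}, embed $G'$ so that each cycle of $\Fcal'$ bounds a face that is a disc, in an orientable surface if $\Fcal$ is coherent. Put the deleted parts of each exposed bridge $B$ back into the discs for $\Fcal_B$. Draw all other light bridges in the discs of their owners, using Fact~\ref{fact}. This is an embedding of $G$.

A member $D\notin\Fcal$ lies in some plate, so it has an edge in a light bridge $B$. Then $D\subseteq C\cup B$ for the owner $C$ of $B$. If $B$ is exposed, $D$ lies in the closed disc of a cycle of $\Fcal_B$. Otherwise it lies in the closed disc of $C$. So the embedding is flat.
\end{proof}

\section{Removing planar bridges}\label{sec:remove}

A flat embedding may hide one bridge of $C$ within the disc of a cycle from another bridge of $C$. Then both lie outside $\Delta(C)$ although they may clash. In this section we remove the bridges that can hide. After that, the conditions of Lemma~\ref{lem:sufficient} are also necessary; this is Lemma~\ref{lem:necessary}.

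\begin{dfn}
Let $C$ and $D$ be distinct members that intersect in a path $P$. A nonempty set $T$ of planar common bridges of $C$ and $D$ is \emph{removable} if it has a partition into two sets $T_C$ and $T_D$, possibly empty, such that:
\begin{enumerate}[(R1)]
\item $T$ contains every common bridge that attaches at an inner vertex of $P$;
\item no two bridges in $T_C$ overlap, and no two bridges in $T_D$ overlap;
\item no attachment of $B_C(D)$ lies on $P$ strictly between two attachments of a bridge in $T_D$, and the same holds with $C$ and $D$ exchanged.
\end{enumerate}
We write $G-T$ for the graph obtained by deleting the edges and inner vertices of the bridges in $T$. We call $G$ \emph{irreducible} if no pair of members has a removable set.
\end{dfn}

\begin{lem}\label{lem:remove}
Let $T$ be removable. Then $G$ has a flat embedding in a surface if and only if $G-T$ has a flat embedding in that surface.
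\end{lem}

\begin{proof}
We have to extend a flat embedding of $G-T$ to $G$. If $P$ is a single vertex, draw the bridges of $T$ in a small disc that meets $G-T$ only in this vertex.

Otherwise, the attachments of $B_C(D)$ on $P$, which include its ends, divide $P$ into subpaths. By (R3) each bridge in $T_D$ can be assigned to such a subpath $Q$ containing all its attachments. Consider an edge of $G-T$ that leaves an inner vertex of $P$ into the far side of $D$. It is not in $B_D(C)$, and by (R1) it is in no common bridge. So it is in $B_C(D)$. Thus no such edge starts at an inner vertex of $Q$, and there is a thin disc on the far side of $D$ that meets $G-T$ exactly in the arc $Q$ of its boundary. By (R2) and Fact~\ref{fact}, the bridges assigned to $Q$ can be drawn in this disc. Draw $T_C$ on the far side of $C$ in the same way. By Lemma~\ref{lem:far}, all these discs can be chosen disjoint outside $P$.

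In both cases the union of $P$ and the new discs is simply connected. By Lemma~\ref{lem:bridges}(c) it includes every member that is not included in $G-T$. So the embedding of $G$ is flat.
\end{proof}

\begin{lem}\label{lem:hide}
Let $G$ be irreducible and flatly embedded. Let $C,D$ be members such that $\Delta(C)$ and $\Delta(D)$ have disjoint interiors. Then no $C$-bridge other than $B_C(D)$ has an edge in $\Delta(D)$.
\end{lem}

\begin{proof}
Suppose that $B$ is such a bridge. It is a $(C\cup D)$-bridge, so it lies entirely in $\Delta(D)$. Its attachments lie in $C\cap\Delta(D)$, which is the path $P=C\cap D$. So $B$ is a common bridge.

Let $T_C$ and $T_D$ be the sets of common bridges lying in $\Delta(C)$ and $\Delta(D)$, respectively. We show that the nonempty set $T_C\cup T_D$ is removable, which is a contradiction. Its bridges are planar and satisfy (R2), by Fact~\ref{fact}. The two discs cover a neighbourhood of each inner vertex of $P$, which gives (R1).

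For (R3), suppose that an attachment $w$ of $B_C(D)$ lies on $P$ strictly between attachments $x,y$ of some $A\in T_D$. An $x$--$y$ path through $A$ and the subpath $xPy$ bound a disc $\Delta'\subseteq\Delta(D)$, which contains no edge of $D\setminus C$. The bridge $B_C(D)$ lies outside $\Delta(C)$, because $D\setminus C$ does. So its edges at $w$ enter $\Delta(D)$, and hence $\Delta'$. The boundary of $\Delta'$ lies in $C\cup A$, so all of $B_C(D)$ lies in $\Delta'$. This is impossible, as $B_C(D)$ includes $D\setminus C$. The other half of (R3) is symmetric.
\end{proof}

\begin{lem}\label{lem:necessary}
If $G$ is irreducible and has a flat embedding, then it has a frame that consists of tidy cycles and is facial in its core. If the surface is orientable, this frame is coherent.
\end{lem}

\begin{proof}
Call a member \emph{outermost} if its disc is included in the disc of no other member. Given a rim $C'$, choose an outermost member $C$ with $\Delta(C')\subseteq\Delta(C)$. Everything drawn in $\Delta(C)$ lies in $\pl(C)$. So by Lemma~\ref{lem:monotone}, $C$ is a rim of the same plate as $C'$. Hence there is a frame $\Fcal$ of outermost members. The interiors of their discs meet only light bridges, so they are faces of the core. By Lemma~\ref{lem:facial}, $\Fcal$ is facial in its core, and it is coherent if the surface is orientable.

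Let $C\in\Fcal$. Label the bridges in $\Delta(C)$ inside and the others outside. By Fact~\ref{fact} it remains to show that distinct outside bridges $B$ and $B'$ do not clash. As $C$ is outermost, Corollary~\ref{cor:laminar} shows that $\Delta(C)$ and $\Delta(D)$ have disjoint interiors for every $D$ in $\Ccal(C,B)$ or $\Ccal(C,B')$.

Suppose that $D\in\Ccal(C,B)$ and $D'\in\Ccal(C,B')$ contain the same edge $e$ of $C$. Both their discs lie on the side of $e$ opposite to $\Delta(C)$. So one includes the other, say $\Delta(D')\subseteq\Delta(D)$. Then $B'$ has an edge in $\Delta(D)$, contrary to Lemma~\ref{lem:hide}.

Suppose that $B$ covers an attachment $v$ of $B'$. Let $I$ be the angle at $v$ outside $\Delta(C)$. For each $D\in\Ccal(C,B)$ through $v$, the disc $\Delta(D)$ fills the part of $I$ between the two edges of $D$ at $v$. The corners of these cycles connect the two edges that bound $I$. So their discs together fill $I$, and one of them contains an edge of $B'$. This again contradicts Lemma~\ref{lem:hide}.
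\end{proof}

\section{The two characterisations}\label{sec:main}

Here we combine the lemmas above. We state both results for convex families, and then specialise to short cycles. Running times are measured in the size of $G$ and $\Ccal$.

\begin{thm}\label{thm:separating}
Let $\Ccal$ be a convex family in a connected graph $G$, and let $S$ be its span. The following are equivalent.
\begin{enumerate}[\rm (1)]
\item $G$ embeds in a surface so that all cycles in $\Ccal$ are separating.
\item $G$ has an $S$-dual.
\item $G$ has a shading.
\end{enumerate}
The surface can be chosen orientable if and only if there is an oriented shading. In both versions, one can find such an embedding, or decide that there is none, in polynomial time.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:embedding_shading} and~\ref{lem:dual}, (1) implies (2) and (3). The converse implications are Lemmas~\ref{lem:edmonds} and~\ref{lem:shading_embedding}. The orientable version follows from Lemmas~\ref{lem:embedding_shading} and~\ref{lem:shading_embedding}.

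A shading is determined by its values on a basis of $S$. Condition (S1) at $v$ needs checking only on a basis of the subspace of elements with no edge at $v$. The sum in (S2) is bilinear in $Y$ and $Z$, so it needs checking only on pairs of basis vectors. Condition (S3) is a list of linear equations for each member. So shadings and oriented shadings can be found by Gaussian elimination.

The constructions in Section~\ref{sec:shading} take polynomial time; in Lemma~\ref{lem:dual} only the points $a(e),b(e)$ with $e\in E_1$ are needed as vertices. In Lemma~\ref{lem:shading_embedding} we first split $G$ into blocks. Each later step replaces a graph without cutvertex by two such graphs. Their values of $|E|-|V|$ are positive and add up to the old value. So there are only linearly many steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Lemma~\ref{lem:geodesic} we may apply Theorem~\ref{thm:separating} with $\Ccal=\Ccal_r$ and $S=S_r$. An embedding is $r$-locally planar if and only if all cycles in $\Ccal_r$ are separating. The $r$-local matroid is the bond matroid of $H$ if and only if $S_r$ is the cut space of $H$.
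\end{proof}

\begin{rem}\label{rem:implies}
If $G$ is $r$-locally $2$-connected, then no nonempty proper subset of $\delta(v)$ is orthogonal to $S_r$ \cite[Lemma 3.3]{C}. So $\delta(v)$ is a cycle in every graph with cut space $S_r$. Hence for these graphs, condition (2) of Theorem~\ref{main1} just says that the $r$-local matroid is co-graphic.
\end{rem}

\begin{thm}\label{thm:flat}
Let $\Ccal$ be a convex family in a connected graph $G$. Delete removable sets, in any order, until an irreducible graph $G_0$ remains. Then $G$ embeds in a surface so that all cycles in $\Ccal$ are contractible if and only if the following hold in $G_0$:
\begin{enumerate}[\rm (i)]
\item every plate has a tidy rim;
\item some frame, or equivalently every frame, is facial in its core.
\end{enumerate}
The surface can be chosen orientable if and only if these frames are also coherent. In both versions, one can find such an embedding, or decide that there is none, in polynomial time.

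For $\Ccal=\Ccal_r$, these conditions characterise the graphs with an embedding of edge-width greater than $r$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:remove} we may assume that $G=G_0$. The conditions are necessary by Lemma~\ref{lem:necessary}. They are sufficient by Lemmas~\ref{lem:independent} and~\ref{lem:sufficient}. The last sentence of the theorem follows from Lemma~\ref{lem:geodesic}.

For the algorithm we first have to find removable sets. Given $C$ and $D$, let $T_0$ be the set of their common bridges that attach at an inner vertex of $C\cap D$. A nonempty subset of a removable set is removable if it includes $T_0$. So it suffices to test $T_0$ if it is nonempty, and all single common bridges otherwise. Each test consists of planarity tests and an instance of 2-SAT, with one variable for each bridge. Every deletion removes an edge, so we reach $G_0$ in polynomial time.

The plates of $G_0$ and their rims are found by planarity tests. Whether a rim is tidy is again an instance of 2-SAT. If (i) holds, choose a frame of tidy rims and inspect its links. Testing coherence is a system of linear equations over $\Fbb_2$. By Lemma~\ref{lem:independent}, the outcome does not depend on the choice of frame. Finally, the embedding is built as in the proofs of Lemmas~\ref{lem:sufficient} and~\ref{lem:remove}, from polynomially many plane drawings.
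\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $\ell_1<\dots<\ell_k$ be the lengths of the geodesic cycles, and put $\ell_0=0$ and $\ell_{k+1}=\infty$. By Lemma~\ref{lem:geodesic} and Theorem~\ref{thm:flat}, we can find in polynomial time the largest $i\le k$ for which $G$ has an embedding with all cycles of $\Ccal_{\ell_i}$ contractible, together with such an embedding. Since $\Ccal_r=\Ccal_{\ell_i}$ whenever $\ell_i\le r<\ell_{i+1}$, its edge-width is at least $\ell_{i+1}$. By the choice of $i$, no embedding has larger edge-width. The same argument applies to orientable surfaces.
\end{proof}

\section{Families that are not convex}\label{sec:hard}

Carmesin's general duality theorem \cite[Theorem 5.1]{C} treats subspaces spanned by cycles under two assumptions, called `locally connected' and `fencing in'. In this section we show that, unless $\mathrm{P}=\mathrm{NP}$, there is no efficient criterion for arbitrary families of cycles. Both problems below are in NP, as a rotation system with signatures is a certificate.

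\begin{thm}
Given a connected graph and two of its cycles $C$ and $D$, it is NP-complete to decide whether there is an embedding in which both are separating.
\end{thm}

\begin{proof}
We reduce from monotone not-all-equal 3-SAT \cite{Sch}: given $m$ triples of variables, assign values in $\Fbb_2$ so that no triple is constant. Let
\[
C=s\,w_0\,c_1\,w_1\,c_2\cdots c_{4m}\,w_{4m}\,s
\qquad\text{and}\qquad
D=s\,w_0\,d_1\,w_1\,d_2\cdots d_{4m}\,w_{4m}\,s .
\]
For each variable $i$, add a vertex $x_i$ adjacent to $s$. Give each triple $\{i,j,k\}$ its own $t\in\{0,4,\dots,4m-4\}$, and add a new vertex $y$ and the edges
\[
x_id_{t+1},\quad yd_{t+1},\quad x_jd_{t+2},\quad yc_{t+2},\quad x_kc_{t+3},\quad x_kc_{t+4},\quad yw_{t+3}.
\]

Suppose that $C$ and $D$ are separating, with face colourings $p$ and $q$. The colouring $p$ is constant around each vertex $z$ not on $C$; call its value there $p(z)$. Define $q(z)$ similarly. The sum $p+q$ is constant around $s$, and we may assume that it is $1$ there. Put $a_i=p(x_i)$, so that $q(x_i)=1+a_i$.

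Of the three angles of $C\cup D$ at $w_0$, the one between $w_0c_1$ and $w_0d_1$ has colour $(p(d_1),q(c_1))$ and has $p+q=0$. For $0<n<4m$, both $p(d_n)+p(d_{n+1})$ and $q(c_n)+q(c_{n+1})$ indicate whether $C$ and $D$ cross at $w_n$. Hence $p(d_n)=q(c_n)$ for all $n$. Call this value $\tau_n$. The edges added for a triple give
\begin{equation}\label{eq:tau}
\tau_{t+1}=a_i,\qquad \tau_{t+2}=a_j,\qquad \tau_{t+3}=\tau_{t+4}=1+a_k,
\end{equation}
and $(p(y),q(y))=(a_i,a_j)$. Walk around $w_{t+3}$ from the edge $yw_{t+3}$ to the first edge of $C\cup D$. If that edge is in $D$, then $p(y)=1+a_k$. Otherwise $q(y)=1+a_k$. So the triple is not constant.

Conversely, given a solution $(a_i)$, define the $\tau_n$ by \eqref{eq:tau}. Draw $C\cup D$ in the plane as a ring of $4$-cycles around a central face, which is incident with $d_n$ if $\tau_n=1$ and with $c_n$ otherwise. Let $p=1$ inside $C$ and $q=1$ outside $D$. The central face has colour $(1,0)$, the outer face has colour $(0,1)$, and the $n$-th $4$-cycle bounds a face of colour $(\tau_n,\tau_n)$. So $d_n$ is incident with both colours that have $p=\tau_n$, and $c_n$ with both colours that have $q=\tau_n$. The vertex $w_{t+3}$ is incident with all colours except $(a_k,a_k)$.

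Place $x_i$ in a face of colour $(a_i,1+a_i)$, and $y$ in a face of colour $(a_i,a_j)$. Every remaining edge can be drawn along a new handle whose two ends lie in faces of the same colour. Then $C$ and $D$ are still separating.
\end{proof}

\begin{thm}
Given a connected graph and a family of its cycles, it is NP-complete to decide whether there is an embedding in which they are all contractible.
\end{thm}

\begin{proof}
We reduce from 3-SAT with three distinct variables in each clause. The \emph{items} are the variables and the clauses; a variable has two literals and a clause has three. For each item $t$ take an edge $e_t=a_tb_t$. At each of $a_t$ and $b_t$, attach as many pendant edges as $t$ has literals, and assign a pair of them to each literal of $t$. The two literals of a variable get the same pair, and the three literals of a clause get different pairs.

Let $\lambda$ be a literal of the variable $x$, occurring in the clauses $K_1,\dots,K_n$. Form a cycle $C_\lambda$ through
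\[
a_x,\ a_{K_1},\dots,a_{K_n},\ b_x,\ b_{K_n},\dots,b_{K_1}
\]
in this order, by linking the pairs assigned to $\lambda$ with new paths of two edges. The chord $e_x$ of $C_\lambda$ overlaps every $e_{K_i}$, and no two chords $e_{K_i}$ overlap. Finally, join the midpoints of all the new paths to one vertex of a new $K_5$.

Suppose that all cycles $C_\lambda$ bound discs. The edges of the other cycles outside $C_\lambda$ lie in the $C_\lambda$-bridge containing the $K_5$, which is not in the disc. So the discs are faces of the union of the cycles, and they fill all its angles at each vertex $a_t$. Hence $e_t$ lies in the disc of a literal of $t$. For each variable $x$, declare false the literal whose disc contains $e_x$. Then for each clause $K$, the edge $e_K$ lies in the disc of a true literal.

Conversely, the cycles $C_\lambda$ form a facial set in the graph without the edges $e_t$. Embed this graph by Lemma~\ref{lem:facial}. Given a satisfying assignment, draw each $e_x$ in the disc of its false literal, and each $e_K$ in the disc of a true literal of $K$.
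\end{proof}

\section{Concluding remarks}

Our algorithms do not control the genus. If $r$ is less than the girth, then every embedding has edge-width greater than $r$. So minimising the genus among the embeddings of edge-width greater than $r$ is NP-hard in general \cite{T89}. We have not addressed the question in \cite{C} of when locally planar embeddings have minimum genus.

Both properties studied here are inherited by subgraphs, and for $r=\infty$ their minimal obstructions are given by Kuratowski's theorem. Theorems~\ref{thm:separating} and~\ref{thm:flat} certify that an embedding does not exist, but they do not describe the minimal obstructions explicitly.

\begin{oque}
Is there a structural description of the minimal graphs that have no embedding of edge-width greater than $r$?
\end{oque}

We have made no attempt to optimise running times.

\begin{oque}
For fixed $r$ and unit edge lengths, can one decide in linear time whether a graph has an embedding of edge-width greater than $r$?
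\end{oque}

\end{document}
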